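# Conformal supergravity with sixteen supercharges in five to nine dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an off-shell Weyl multiplet with sixteen Q-supercharges and $128+128$ components in every dimension $5\le d\le 9$. Its fields obey no differential constraint, and one set of formulas gives its transformation rules to all orders in the fermions. For $d=5$ it is the $\mathcal N=2$ dilaton Weyl multiplet of Adhikari and Sahoo. The $(1,1)$ multiplet in six dimensions and the multiplets in seven, eight and nine dimensions cannot be reached from the $(2,0)$ theory. We extract them from the constrained ten dimensional theory, whose constraints turn into field equations of $10-d$ vector multiplets that can be discarded. We also couple each Weyl multiplet to a non-abelian Yang–Mills multiplet.

## 1 Introduction

Conformal supergravity is useful because its Weyl multiplet is off-shell: the transformation rules are fixed before any action is chosen. With sixteen Q-supercharges, standard Weyl multiplets exist for $\mathcal N=4$ supersymmetry in four dimensions [1] and $(2,0)$ supersymmetry in six [2].

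Córdova and Jafferis reduced the $(2,0)$ theory on a circle, dropping terms proportional to the supergravity fermions [3]. Adhikari and Sahoo [4] carried out the full reduction and obtained a five dimensional dilaton Weyl multiplet and an abelian vector multiplet. They stressed that Nahm's classification [5] does not forbid a Weyl multiplet that contains its own compensators, and they proposed exploring other cases without a rigid superconformal algebra. Further dilaton Weyl multiplets have since been found in four and five dimensions and for $(2,0)$ supersymmetry [6, 7].

In ten dimensions, Bergshoeff, de Roo and de Wit found a $128+128$ multiplet whose algebra closes only under differential constraints [8]. Its torus reductions inherit those constraints. The same authors related it to the conformal supergravities in four and five dimensions, and we take from them the idea of starting in ten. Hahner, Raghavendran, Saberi and Williams [9] attach a deformation complex to every supertranslation algebra. It encodes conformal supergravity in any dimension abstractly, together with whatever constraints are present. We know of no explicit nonlinear and unconstrained Weyl multiplet for $(1,1)$ supersymmetry or for $d>6$.

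Our results are the following.

- For $5\le d\le 9$ there is an unconstrained off-shell Weyl multiplet with local $\mathrm{Spin}(10-d)$ R-symmetry. Its fields are listed in table 1 and its complete transformation rules are (4.5).
- The case $d=5$ is the multiplet of [4]. The family ends at $d=9$, because at $d=10$ its trace relations become the constraints of [8].
- Each member couples to a Yang–Mills multiplet with any gauge algebra, to all orders in the fermions. For $d=5$ this extension was left open in [4].

The only substantial input that we do not derive is the closure of the ten dimensional multiplet, which is stated in section 2. Section 3 performs the reduction. Section 4 presents the Weyl multiplets and proves closure, and section 5 treats the Yang–Mills multiplet. Conventions and three algebraic lemmas are in the appendices. We handle Bianchi identities as polynomial identities in one commuting spinor, in the manner of [10].

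## 2 Ten Dimensional Weyl Multiplet

The multiplet of [8] contains a vielbein, a gravitino, a six-form $\hat C$, a scalar and a spinor. We fix dilatations, S-supersymmetry and special conformal transformations by setting the scalar to one and the spinor and dilatation gauge field to zero.

Let $\hat E^M$ and $\hat s$ be the vielbein and gravitino one-forms in superspace. A bold letter denotes a form contracted with gamma matrices, and $\hat v_{M\dots N}=\iota_M\cdots\iota_N\mathrm{vol}$ (appendix A). The transformation rules are encoded in

$$
\begin{aligned}
\hat{\mathcal D}\hat E^M&=-\tfrac12\hat s\Gamma^M\hat s,\\
\hat{\mathcal D}\hat s&=-\hat E^M\hat\beta_M\hat s+\tfrac12\hat E^M\hat E^N\hat\psi_{MN},\qquad \hat\beta_M=\hat B_{MNP}\Gamma^{NP}-\tfrac23\Gamma_M\hat{\mathbf B},\\
d\hat C&=\tfrac1{2\cdot5!}(\hat s\Gamma^{MNPQR}\hat s)\,\hat v_{MNPQR}-\tfrac8{3!}\hat B^{MNP}\hat v_{MNP}.
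\end{aligned}\tag{2.1}
$$

See [11] for this gauge and [12, 13] for the superspace description. The differential constraints are

$$
\Gamma^{MN}\hat\psi_{MN}=0,\qquad \hat R+\tfrac{16}3\hat B_{MNP}\hat B^{MNP}=0,\tag{2.2}
$$

where $\hat R$ is the supercovariant Ricci scalar.

The result of [8] that we use is that *the transformations preserve (2.2) and close on all fields that satisfy it*. Equivalently, each such configuration is the restriction to spacetime of a superspace obeying (2.1). We need this only for formal power series about a point.

## 3 Dimensional Reduction Scheme

### 3.1 The reduced geometry

Let $n=10-d$ and split $M=(a,i)$ with $i=1,\dots,n$. Take all fields to be independent of $n$ coordinates $z^m$, and use Lorentz transformations to set $\hat E_m{}^a=0$. Define

$$
e^{(d-4)\sigma}=\det\hat E_m{}^i,\qquad E^M=e^\sigma\hat E^M,\qquad X_i{}^m=(E_m{}^i)^{-1},\tag{3.1}
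$$

so that $\det X=e^{-6\sigma}$. Define a spinor $\eta$ by $d\sigma=e^{\sigma/2}\hat s\eta+O(E)$, and put

$$
\begin{aligned}
s&=e^{\sigma/2}\hat s+E^M\mu_M,& \mu_M&=\Gamma_M\eta+\lambda_M,\\
\omega&=\hat\omega+\Omega+O(E),& \Omega_{MN}&=2s\Gamma_{[M}\lambda_{N]}+s\Gamma_{MN}\eta .
\end{aligned}\tag{3.2}
$$

Here $\lambda_a=0$, and $\lambda_i$ is fixed by requiring that $s$ have no $dz^m$ component.

Write $K^M=s\Gamma^Ms$ and $\Pi(\chi)=\frac12s(s\chi)-\frac14\mathbf K\chi$. Substituting (3.2) into (2.1) and using the Fierz identities (B.2) gives

$$
\mathcal DE^M=-\tfrac12K^M+E^Ns\Gamma_N\lambda^M+O(E^2),\qquad
\mathcal Ds=\Pi(\Gamma^i\lambda_i+6\eta)+O(E).\tag{3.3}
$$

Contract the first equation with $\partial/\partial z^m$. For $M=a$ we find $\omega^a{}_i=O(E)$. We may therefore take $\omega$ to be an $\mathfrak{so}(1,d-1)\oplus\mathfrak{so}(n)$ connection $(\omega_{ab},V_{ij})$ on the reduced superspace. For $M=i$ we find

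$$
QX_i{}^m=s\Gamma_i\lambda^m,\qquad \lambda^m=\lambda^iX_i{}^m,\tag{3.4}
$$

where $Q$ is the spinor derivative along $s$. Hence $-6s\eta=Q\ln\det X=s\Gamma^i\lambda_i$, and the $\Pi$ term in (3.3) vanishes.

We choose the remaining part of $\omega_{ab}$ to remove the $O(E^2)$ torsion. This leaves

$$
\mathcal DE^a=-\tfrac12K^a,\qquad
\mathcal Ds=-E^a\beta_as+\tfrac12E^aE^b\psi_{ab},\qquad
d\omega+\omega^2=\tfrac12E^aE^bR_{ab}-E^a\theta_a+\rho .\tag{3.5}
$$

The matrices $\beta_a$ are still undetermined. The quantity $\theta_a$ is linear in $s$ and $\rho$ is quadratic.

The Kaluza–Klein vectors are defined by $E^iX_i{}^m=dz^m-A^m$. By (3.3) and (3.4), each has a field strength

$$
F=\tfrac12E^aE^bF_{ab}-E^as\Gamma_a\lambda+\tfrac12K^iX_i .\tag{3.6}
$$

Thus $(A^m,\lambda^m,X_i{}^m)$ are $n$ abelian vector multiplets whose scalars form an invertible matrix.

Finally, contract $\hat C$ with all the $\partial/\partial z^m$ to obtain a $(d-4)$-form $C$. In the first term of $d\hat C$, the rescalings give a factor $e^{-6\sigma}$, which cancels against $\det E_m{}^i$. The part linear in $s$ is proportional to $s\Gamma_{a_1\dots a_{d-4}1\dots n}(6\eta+\Gamma^i\lambda_i)$ and vanishes. With a suitable orientation,

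$$
dC=\tfrac1{2\cdot5!}(s\Gamma^{abcde}s)\,v_{abcde}-\tfrac8{3!}G^{abc}v_{abc},\tag{3.7}
$$

which defines $G$ and implies $\mathcal D^aG_{abc}=0$.

### 3.2 Bianchi identities

From now on we use only (3.4)–(3.7) and the invertibility of $X$, except in section 4.5. For use in section 5 we keep gauge commutators in the formulas. We write $\mathcal D_i=[X_i,\cdot\,]$, $F_{ai}=\mathcal D_aX_i$ and $F_{ij}=[X_i,X_j]$.

Differentiating (3.5) gives $R_{[ab,c]d}=0$ and

$$
\rho_{ab}=s\Gamma_a\beta_bs,\qquad \rho s=\tfrac12K^a\beta_as,\tag{3.8}
$$

$$
\theta_{a,bc}=-\tfrac12s(\Gamma_a\psi_{bc}+\Gamma_b\psi_{ac}-\Gamma_c\psi_{ab}),\qquad (Q\beta_a)s+\theta_as+\tfrac12K^b\psi_{ab}=0,\tag{3.9}
$$

$$
\begin{aligned}
Q\psi_{ab}&=(R_{ab}+2\mathcal D_{[a}\beta_{b]}+[\beta_a,\beta_b])s,\\
QR_{ab}&=2\mathcal D_{[a}\theta_{b]}-2\theta_{[b}(\beta_{a]}s)-2\rho(s,\psi_{ab}).
\end{aligned}\tag{3.10}
$$

On a covariant field $f$,

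$$
\begin{aligned}
Q^2f&=\tfrac12K^M\mathcal D_Mf+\rho f,\\
Q\mathcal D_af&=\mathcal D_aQf-Q_{\beta_as}f+\theta_af+[s\Gamma_a\lambda,f],\\
[\mathcal D_a,\mathcal D_b]f&=R_{ab}f+[F_{ab},f]-Q_{\psi_{ab}}f .
\end{aligned}\tag{3.11}
$$

The Bianchi identity of (3.6) gives

$$
\begin{aligned}
s\Gamma_aQ\lambda&=-\tfrac12K^NF_{aN}+(s\Gamma^i\beta_as)X_i,\\
QF_{ab}&=2s\Gamma_{[b}\mathcal D_{a]}\lambda-2(\beta_{[a}s)\Gamma_{b]}\lambda-(s\Gamma^i\psi_{ab})X_i .
\end{aligned}\tag{3.12}
$$

## 4 Dilaton Weyl Multiplets In Five To Nine Dimensions

### 4.1 Fields, transformation rules and algebra

We first give the multiplet with its compensators gauged away. They are restored in section 4.7.

| Field | Properties | $d=5$ | $6$ | $7$ | $8$ | $9$ |
|---|---|---|---|---|---|---|
| $e_\mu{}^a$ | vielbein, with the dilaton absorbed | 10 | 15 | 21 | 28 | 36 |
| $C$ | $(d-4)$-form gauge field | 4 | 10 | 20 | 35 | 56 |
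| $V_{\mu ij}$ | $\mathrm{Spin}(n)$ gauge field | 40 | 30 | 18 | 7 | 0 |
| $T_{abi}$ | antisymmetric in $ab$ | 50 | 60 | 63 | 56 | 36 |
| $Y_{ijk}$ | totally antisymmetric | 10 | 4 | 1 | 0 | 0 |
| $D_{ij}$ | symmetric, traceless part | 14 | 9 | 5 | 2 | 0 |
| $\psi_\mu$ | gravitino | 64 | 80 | 96 | 112 | 128 |
| $\chi_i$ | $\Gamma$-traceless part | 64 | 48 | 32 | 16 | 0 |

*Table 1. Independent fields and their off-shell components. Every column has $128+128$.*

Collect $G$, $T$ and $Y$ into a ten dimensional three-form, with $B_{abc}=G_{abc}$, $B_{abi}=T_{abi}$, $B_{aij}=0$ and $B_{ijk}=Y_{ijk}$. Let $B^{(q)}$ be its part with $q$ internal indices, and define

$$
\beta_M=\Gamma_M\mathbf U+B_{MNP}\Gamma^{NP},\qquad U^{(q)}=\nu_qB^{(q)},\qquad \nu_q=\frac{2q-4}{d-4}.\tag{4.1}
$$

Put $\chi_a=\Gamma^b\psi_{ba}$ and $\zeta=\Gamma^a\chi_a$. It is convenient to give $\chi_i$ and $D_{ij}$ the dependent traces

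$$
\Gamma^i\chi_i=\zeta,\qquad D^i{}_i=\tfrac12R+\tfrac83B_{MNP}B^{MNP},\tag{4.2}
$$

where $R=R_{ab}{}^{ab}$. With $\epsilon$ the supersymmetry parameter, define

$$
W_{MNP}=-\tfrac38\epsilon\Gamma_{[MN}\chi_{P]}+\tfrac1{16}\epsilon\Gamma_{MNP}\zeta,\tag{4.3}
$$

$$
\mathcal K_i=\tfrac14R_{ab,ji}\Gamma^{abj}+\Gamma^a\mathcal D_a\beta_i-\Gamma^a\beta_i\beta_a+2\mathbf B\beta_i .\tag{4.4}
$$

We represent $C$ by a tensor density, $C=\frac1{4!}C^{\mu\nu\rho\sigma}\iota_\mu\iota_\nu\iota_\rho\iota_\sigma d^dx$. The transformation rules are

$$
\begin{aligned}
\delta e_\mu{}^a&=\epsilon\Gamma^a\psi_\mu,\\
\delta\psi_\mu&=(\partial_\mu+\tfrac14\omega_{\mu ab}\Gamma^{ab}+\tfrac14V_{\mu ij}\Gamma^{ij}+\beta_\mu)\epsilon\equiv\nabla_\mu\epsilon,\\
\delta C^{\mu\nu\rho\sigma}&=-e\,\epsilon\Gamma^{\lambda\mu\nu\rho\sigma}\psi_\lambda,\\
\delta V_{\mu ij}&=4W_{\mu ij}+\epsilon\big(\{\Gamma_{ij},\mathbf U\}-4Y_{ijk}\Gamma^k\big)\psi_\mu,\\
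\delta T_{abi}&=W_{abi}+\tfrac14\epsilon\Gamma_i\psi_{ab},\\
\delta Y_{ijk}&=W_{ijk},\\
\delta\chi_i&=\big(\mathcal K_i-4\mathcal D^aT_{abi}\Gamma^b+D_{ij}\Gamma^j\big)\epsilon,\\
\delta D_{ij}&=-\tfrac12\epsilon\Gamma_{(i}\Gamma^a\mathcal D_a\chi_{j)}-\epsilon\big(2\Gamma_{(i}\mathbf B+\mathbf B\Gamma_{(i}\big)\chi_{j)}\\
&\quad-\tfrac14\epsilon\{\Gamma^{ab},\Gamma_{(i}\beta_{j)}\}\psi_{ab}+2T^{ab}{}_{(i}\,\epsilon\Gamma_{j)}\psi_{ab}.
\end{aligned}\tag{4.5}
$$

The dependent spin connection and the supercovariant curvatures follow by restricting (3.5) and (3.7) to spacetime:

$$
\begin{aligned}
2\partial_{[\mu}e_{\nu]}{}^a+2\omega_{[\mu}{}^{ab}e_{\nu]b}&=\psi_\mu\Gamma^a\psi_\nu,\qquad \psi_{\mu\nu}=2\nabla_{[\mu}\psi_{\nu]},\\
G^{\nu\rho\sigma}&=-\tfrac1{8e}\partial_\mu C^{\mu\nu\rho\sigma}+\tfrac1{16}\psi_\kappa\Gamma^{\kappa\lambda\nu\rho\sigma}\psi_\lambda,\\
R_{\mu\nu}&=2\partial_{[\mu}\omega_{\nu]}+[\omega_\mu,\omega_\nu]+2\theta_{[\mu}(\psi_{\nu]})+2\rho(\psi_\mu,\psi_\nu).
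\end{aligned}\tag{4.6}
$$

The last line covers both the Lorentz and the R-symmetry curvature. The Lorentz parts of $\rho$ and $\theta$ are given in (3.8) and (3.9). Their R-symmetry parts are $\rho_{ij}=-s\Gamma_i\beta_js$ and $\theta_{a,ij}=4W_{aij}$.

**Theorem.** *For $5\le d\le9$, the transformations (4.5) close on the fields of table 1 with no constraint on those fields. For commuting $\epsilon$, the square $\delta^2$ is the sum of*

- *a covariant general coordinate transformation with parameter $\frac12\epsilon\Gamma^a\epsilon$;*
- *Lorentz and R-symmetry transformations with parameters $\epsilon\Gamma_a\beta_b\epsilon$ and $-\epsilon\Gamma_i\beta_j\epsilon$;*
- *a gauge transformation of $C$ with parameter $-\frac1{2\cdot5!}(\epsilon\Gamma^{abcde}\epsilon)v_{abcde}$.*

The proof has three steps. In sections 4.2–4.4 we define the fields of table 1 as composites in the reduced theory and show that they transform among themselves. In section 4.5 we show that the composites and all their derivatives can take arbitrary values at a point. In section 4.6 we compute the last two rules of (4.5).

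### 4.2 Dimension one

Since $X$ is invertible, we can define matrices $\beta_i$ by requiring

$$
Q\lambda=-\tfrac12\mathbf Fs-X^i\beta_is\tag{4.7}
$$

for all $n$ vector multiplets. Equation (3.12) then gives $s\Gamma_a\beta_is=-s\Gamma_i\beta_as$. The first identity of (3.11), applied to $X_i$, gives $\rho_{ij}=-s\Gamma_i\beta_js$. Together with (3.8), these say that $s\Gamma_{(M}\beta_{N)}s=0$.

By Lemma 1, $\beta_M=\Gamma_M\mathbf U+B_{MNP}\Gamma^{NP}$ for two three-forms $U$ and $B$. The Fierz identity (B.1) gives $\rho s=\frac18(\Gamma^a\mathbf K\beta_a-\Gamma^i\mathbf K\beta_i)s$. The second equation of (3.8) therefore becomes

$$
0=2K^M\beta_Ms+\mathbf K(\Gamma^a\beta_a-\Gamma^i\beta_i)s=2\mathbf K\sum_q\big[(d-4)\mathbf U^{(q)}-(2q-4)\mathbf B^{(q)}\big]s .
$$

By Lemma 1 again, this is (4.1). The part $B_{aij}$ amounts to a shift of the R-symmetry connection, and we fix $V$ by setting it to zero.

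The terms of order $s^2$ in the derivative of (3.7) give $s\Gamma^{abcde}\beta_as=16K^{[b}G^{cde]}$. The part of the left side proportional to $K$ comes from $(d-4)\Gamma^{bcde}\mathbf U^{(0)}$ and equals $16K^{[b}B^{cde]}$. So $B_{abc}=G_{abc}$, and the other components of $B$ define $T$ and $Y$.

We will use the following consequences of (4.1):

$$
\Gamma^a\beta_a=4\mathbf U+2\mathbf B,\qquad \Gamma^i\beta_i=6\mathbf U+4\mathbf B,\qquad \beta_M^T=-\mathbf U\Gamma_M-\{\Gamma_M,\mathbf B\}.\tag{4.8}
$$

### 4.3 Dimension three halves

Let $u_{MNP}=3s\Gamma_{[M}\psi_{NP]}$, where $\psi_{NP}$ has only spacetime components. Regard $\theta_{a,ij}$ as a three-form $\theta^{(2)}$. Put

$$
W=QB+\tfrac14\theta^{(2)}-\tfrac18u^{(0)}-\tfrac14u^{(1)},\qquad \xi=(Q\mathbf U)s .\tag{4.9}
$$

We must show that this $W$ equals (4.3) with $\epsilon=s$. By (B.2), equation (3.9) is the $M=a$ part of

$$
W_{MNP}\Gamma^{NP}s+\Gamma_M\xi+\Pi(\chi_M)=0 .\tag{4.10}
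$$

The $M=i$ part comes from the vector multiplets. Apply $Q$ to (4.7) and use (3.11), (3.12) and (B.2):

$$
\begin{aligned}
Q^2\lambda-\tfrac12K^M\mathcal D_M\lambda-\rho\lambda&=\Pi(\Gamma^M\mathcal D_M\lambda)+\mathcal N-X^i\big(W_{iNP}\Gamma^{NP}s+\Gamma_i\xi\big),\\
\mathcal N&=\tfrac12\Gamma^{aN}s\,(t_a\Gamma_N\lambda)-(s\Gamma^i\lambda)t_i-\rho\lambda,
\end{aligned}\tag{4.11}
$$

where $t_M=\beta_Ms$. From $\rho s=\frac12K^at_a$ we obtain

$$
s\Gamma_P\mathcal N=\tfrac12\delta_P^a\,t_a\mathbf K\lambda-(s\Gamma_Pt_i)(s\Gamma^i\lambda)-\rho_{PN}\,s\Gamma^N\lambda .
$$

This vanishes, because (B.1) gives $\frac12t_a\mathbf K\lambda=(s\Gamma_at_N)(s\Gamma^N\lambda)$. By Lemma 2, $\mathcal N$ lies in the image of $\Pi$, so it is determined by its divergence in $s$.

To compute the divergence, take $B$ to be a monomial with $p$ spacetime and $q=3-p$ internal indices, and write $\nu=\nu_q$. Then $\beta_M=(\nu+2)\Gamma_M\mathbf B$ if $M$ occurs in the monomial, and $\beta_M=\nu\Gamma_M\mathbf B$ otherwise. The three terms of $\mathcal N$ contribute the following multiples of $\lambda\mathbf Bs$:

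$$
\tfrac32(d-p)\nu-\tfrac52p(\nu+2),\qquad -n\nu-2q,\qquad -3(d-p-n+q)\nu-(p-q)(\nu+2).
$$

Their sum is $-\frac72(d-4)\nu-7p=-7$. By (B.3), $\mathcal N=\Pi(2\mathbf B\lambda)$.

We now define $\chi_i$ by the $n$ equations

$$
\mathcal E\equiv\Gamma^M\mathcal D_M\lambda+2\mathbf B\lambda+X^i\chi_i=0 .\tag{4.12}
$$

The left side of (4.11) vanishes by (3.11), so (4.10) also holds for $M=i$. Lemma 3 solves (4.10) uniquely:

$$
W_{MNP}=-\tfrac38s\Gamma_{[MN}\chi_{P]}+\tfrac1{32}s\Gamma_{MNP}\tau,\qquad \xi=\tfrac14P+\tfrac1{32}\mathbf K\tau,\tag{4.13}
$$

where $\tau=\Gamma^M\chi_M$ and $P=\Gamma^Ms(s\chi_M)-K^M\chi_M$.

It remains to find $\tau$. Split $P=P_\parallel+P_\perp$ into its $\chi_a$ and $\chi_i$ parts. Contracting (4.10) with $\Gamma^i$ and using (4.8) gives

$$
6\xi+4\mathbf Ws+\tfrac12\mathbf us+\Gamma^i\Pi(\chi_i)=0 .
$$

Contracting (4.10) with $\Gamma^M$ gives $\mathbf Ws=-\frac12P-\frac3{32}\mathbf K\tau$. From (B.1) and the definition of $\Pi$,

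$$
\mathbf us=P_\parallel+\tfrac14\mathbf K\zeta,\qquad \Gamma^i\Pi(\chi_i)=\tfrac12P_\perp+\tfrac14\mathbf K(\tau-\zeta).
$$

All terms in $P$ cancel, leaving $\mathbf K(\tau-2\zeta)=0$. This proves (4.3) and the first relation in (4.2). The first six rules of (4.5) now follow from (3.5), (3.7) and (4.9).

### 4.4 Dimensions two and five halves

Define $D_{ij}$ by writing $Q\chi_i-\mathcal K_is$ as a matrix acting on $s$ and taking the symmetric part of the coefficient of $\Gamma^j$. Call an expression *universal* if it is a polynomial, with fixed numerical coefficients, in $B$, $\chi_i$, the traceless part of $D_{ij}$, $\psi_{ab}$, $R_{ab}$ and their covariant derivatives. We claim that $Q\chi_i$ and $QD_{ij}$ are universal.

Consider the two equations

$$
\Gamma^iQ\chi_i=Q\zeta,\qquad Q^2T_{abi}=\tfrac12K^c\mathcal D_cT_{abi}+\rho T_{abi}.
$$

They are linear in $Q\chi_i$ with constant coefficients, and by (3.10) their other terms are universal. The difference $Z_is$ of two solutions obeys $\Gamma^iZ_i=0$ and $s\Gamma_{ab}Z_is=0$.

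The second condition says that $\Gamma_{ab}Z_i=Z_i^T\Gamma_{ab}$. Since $\Gamma_{ab}^2=\pm1$, also $\Gamma_{ab}Z_i^T=Z_i\Gamma_{ab}$. Hence $Z_i$ commutes with $\Gamma_{ab}\Gamma_{bc}=\pm\Gamma_{ac}$ for distinct $a,b,c$, and it follows that $Z_i=Z_i^T$.

A symmetric Lorentz invariant matrix is a combination of the $\Gamma^j$ and, for $n=5$, of $\Gamma^{12345}$. The condition $\Gamma^iZ_i=0$ removes the latter and leaves $Z_i=Z_{ij}\Gamma^j$ with $Z_{ij}$ symmetric and traceless. This freedom is exactly the traceless part of $D_{ij}$, so $Q\chi_i$ is universal.

The identity (3.11) for $Q^2\chi_i$ now equates $\Gamma^js\,QD_{ij}$ to a universal expression. The spinors $\Gamma^js$ are linearly independent for real $s\neq0$, so $QD_{ij}$ is universal too.

For later use we vary (4.12). By (4.8), the terms in $Q\mathcal E$ with an undifferentiated $F_{MN}$ are given by the following matrix acting on $s$:

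$$
-\Gamma^MF_{Mi}\beta^i+\tfrac12\Gamma^a\mathbf F\beta_a-\mathbf B\mathbf F=F_{MN}\Gamma^N\mathbf B\Gamma^M-\{\mathbf F,\mathbf B\}=2F^{MN}B_{MNP}\Gamma^P .
$$

The commutator $[\mathcal D_a,\mathcal D_b]X_j$ supplies the curvature term of $\mathcal K_i$. Altogether,

$$
Q\mathcal E=-\tfrac12\Gamma^Ps\,\big(\mathcal D^MF_{MP}-4B_{PMN}F^{MN}\big)+X^i(Q\chi_i-\mathcal K_is)+O(\lambda),\tag{4.14}
$$

where $O(\lambda)$ denotes terms containing an undifferentiated $\lambda$.

### 4.5 Absence of constraints

We now show that *every formal power series for the fields of table 1 comes from a $z$-independent solution of (2.2), with arbitrary values of $\lambda^m$ and $F^m_{MN}$ at the origin.*

A linear change of coordinates and a gauge transformation give $e_\mu{}^a(0)=\delta_\mu^a$ and $C(0)=0$. We seek ten dimensional fields with the same normalization. Assign weight $0$ to the vielbeins and form potentials, $\frac12$ to the gravitini and $1$ to a derivative. Then $V$, $T$ and $Y$ have weight $1$, $\chi_i$ has weight $\frac32$ and $D_{ij}$ has weight $2$. All the remaining Taylor coefficients have positive weight.

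Consider the map from the ten dimensional Taylor coefficients to the following data:

- the Taylor coefficients of the fields of table 1;
- the Taylor coefficients of the left sides of (2.2);
- the values $\lambda^m(0)$ and $F^m_{MN}(0)$.

Away from (2.2) we extend the composites by local expressions of the same weight. At each weight, this map is its linearization plus a polynomial in coefficients of lower weight. By induction on the weight, it is onto if its linearization is onto.

We therefore linearize, with $X_i{}^m=\delta_i^m+x_i{}^m$, and identify the indices $m$ and $i$. The $O(E^2)$ term in (3.3) is $-\frac12E^NE^PF^M{}_{,NP}$, where $F^a{}_{,NP}=0$ and $F^i{}_{,NP}$ belongs to the $i$-th vector multiplet. Put $f_{MNP}=3F_{[M,NP]}$. The first equation of (2.1) gives $\hat\omega=\omega-\Omega+E^M\kappa_M$ with

$$
\kappa_{M,NP}=F_{M,NP}-\tfrac12f_{MNP}-2\eta_{M[N}\partial_{P]}\sigma .
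$$

The second gives $\hat\beta_Ms=(\delta_M^a\beta_a+\frac12\partial_M\sigma-\kappa_M)s-Q\mu_M$. By (4.7), this is

$$
\hat\beta_M=(B+\tfrac18f)_{MNP}\Gamma^{NP}+\Gamma_M(\cdots).
$$

Such a decomposition is unique, so $\hat B=B+\frac18f$. Explicitly,

$$
\hat B_{abc}=G_{abc},\quad \hat B_{abi}=T_{abi}+\tfrac18F_{i,ab},\quad \hat B_{aij}=\tfrac14(V_{aij}+\partial_ax_{[ij]}),\quad \hat B_{ijk}=Y_{ijk}.\tag{4.15}
$$

Equations (4.12) and (4.14) linearize to

$$
\Gamma^a\partial_a\lambda_i=-\chi_i,\qquad \Box x_{(ij)}=2D_{ij}.\tag{4.16}
$$

Using $\eta=-\frac16\Gamma^i\lambda_i$ and $\sigma=-\frac16x^i{}_i$, the left sides of (2.2) linearize to

$$
\begin{aligned}
-\zeta-2\Gamma^{aN}\partial_a\mu_N&=-\zeta-\Gamma^i\Gamma^a\partial_a\lambda_i,\\
R+2\Box x^i{}_i+18\Box\sigma&=R-\Box x^i{}_i .
\end{aligned}
$$

Prescribing the fields of table 1 and the left sides of (2.2) thus amounts to prescribing the full right sides of (4.16), traces included. We solve (4.16) for $\lambda_i$ and $x_{(ij)}$. We also solve

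$$
\partial^aF_{i,ab}=-8\partial^aT_{abi},\qquad \Box x_{[ij]}=-\partial^aV_{aij}\tag{4.17}
$$

for $A^i$ and $x_{[ij]}$. All of these equations are solvable, because $\Box$ maps homogeneous polynomials of degree $k+2$ onto those of degree $k$. For the Maxwell equation one can take $A_{bi}=-8\partial^a\Box^{-1}T_{abi}$. The values $\lambda^m(0)$ and $F^m_{MN}(0)$ remain free.

By (4.17), the three-form (4.15) is divergence free. The Poincaré lemma then gives a $z$-independent six-form $\hat C$ whose fully internal component is the prescribed $C$. Equations (3.1) and (3.2) give the ten dimensional vielbein and gravitino. The linearization is therefore onto, as required.

Closure now follows. Apply the universal rules twice to a field of table 1 and subtract the transformations listed in the theorem. The result is a local expression in the fields of table 1 alone. It vanishes on every reduced configuration, because there the rules are superspace diffeomorphisms of a geometry obeying (3.5) and (3.7). Reduced configurations realize all Taylor series, so the expression vanishes identically.

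### 4.6 The transformations of $\chi_i$ and $D_{ij}$

By section 4.5, a universal expression can be computed at a point where $\lambda^m=0=F^m_{MN}$. There (4.14) gives $Q\chi_i=(\mathcal K_i+J_{iN}\Gamma^N)s$ for some $J$ with $J_{(ij)}=D_{ij}$.

The rest of $J$ is fixed by $\Gamma^iQ\chi_i=-\Gamma^{ab}Q\psi_{ab}$. The R-symmetry curvature cancels in this equation. By (4.8),

$$
2\Gamma^{ab}\beta_b+\Gamma^i\Gamma^a\beta_i=-2\{\Gamma^a,\mathbf B\},
$$

which simplifies the derivative terms. The quadratic terms become

$$
2\{\Gamma^a,\mathbf B\}\beta_a+2\Gamma^i\mathbf B\beta_i=2\Gamma^M\mathbf B^2\Gamma_M-4\mathbf B^2=-\tfrac83B_{MNP}B^{MNP},
$$

since $\mathbf B^2$ is a scalar plus a four-form. Hence

$$
\Gamma^i\Gamma^NJ_{iN}=\tfrac12R+\tfrac83B_{MNP}B^{MNP}+2\mathcal D^aB_{aNP}\Gamma^{NP}.
$$

This gives $J_{[ij]}=0$, $J_{ib}=-4\mathcal D^aT_{abi}$ and the second relation in (4.2). The rule for $\chi_i$ follows.

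For $D_{ij}$ we need the terms of (4.14) that are linear in $\lambda$. Apart from a three-form acting on $s$, they are

$$
(\Gamma^a\theta_a+2Q\mathbf B)\lambda+(s\Gamma^i\lambda)\chi_i=2\mathbf W\lambda+\tfrac12\mathbf u\lambda-\tfrac12(s\chi_a)\Gamma^a\lambda+(s\Gamma^i\lambda)\chi_i .
$$

Write each of the four terms on the right as a matrix $Z$ acting on $s$. The traces $\mathrm{tr}(\Gamma_PZ)$ are, in order,

$$
\begin{gathered}
-14\chi_P\lambda+4\zeta\Gamma_P\lambda,\qquad 7\delta_P^a\chi_a\lambda-\tfrac32\zeta\Gamma_P\lambda,\\
-\delta_P^a\chi_a\lambda+\tfrac12\zeta\Gamma_P\lambda,\qquad -2\delta_P^i\chi_i\lambda+\zeta\Gamma_P\lambda .
\end{gathered}\tag{4.18}
$$

The $\Gamma^j$ component of $Q\mathcal E=0$ is therefore

$$
D_{ij}X^i=\tfrac12\mathcal D^a\mathcal D_aX_j-2T_{abj}F^{ab}+(\chi_j-\tfrac14\Gamma_j\zeta)\lambda .\tag{4.19}
$$

We vary this at a point with $\lambda=0=F_{MN}$. There (3.11) and (4.12) give

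$$
\begin{aligned}
Q\,\mathcal D^a\mathcal D_aX_j&=s\Gamma_j\mathcal D^a\mathcal D_a\lambda-2t^a\Gamma_j\mathcal D_a\lambda+\big(\mathcal D^a\theta_{a,ji}-\theta_{a,ji}(t^a)\big)X^i,\\
\mathcal D^a\mathcal D_a\lambda&=-2\Gamma^a\mathbf B\,\mathcal D_a\lambda-X^i\big(\Gamma^a\mathcal D_a\chi_i+\tfrac12\Gamma^{ab}\beta_i\psi_{ab}\big).
\end{aligned}
$$

With (3.12), the terms containing $\mathcal D_a\lambda$ combine into $s(\Gamma_j\mathbf B-\mathbf U\Gamma_j)\Gamma^a\mathcal D_a\lambda$. We substitute $\Gamma^a\mathcal D_a\lambda=-X^i\chi_i$ and remove the factor $X^i$. Up to the $\theta$ terms, which are antisymmetric in $ij$,

$$
\begin{aligned}
QD_{ij}={}&-\tfrac12s\Gamma_j\Gamma^a\mathcal D_a\chi_i-\tfrac14s\Gamma_j\Gamma^{ab}\beta_i\psi_{ab}-s(\Gamma_j\mathbf B-\mathbf U\Gamma_j)\chi_i\\
&+2T^{ab}{}_j\,s\Gamma_i\psi_{ab}+t_i(\chi_j-\tfrac14\Gamma_j\zeta).
\end{aligned}
$$

Symmetrizing in $ij$ and using $\beta_i^T$ from (4.8) gives the last rule of (4.5). This completes the proof of the theorem.

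### 4.7 Conformal symmetries and special cases

In [4], dilatations, S-supersymmetry and special conformal transformations can be used to remove a dilaton, a dilatino and $b_\mu$. We restore them by the reverse step. Adjoin Q-invariant fields $\alpha>0$, $\varphi$ and $b_\mu$, with

$$
\delta_D\alpha=\Lambda_D\alpha,\qquad \delta_D\varphi=\tfrac12\Lambda_D\varphi,\qquad \delta_S\varphi=\eta_S,\qquad \delta b_\mu=\partial_\mu\Lambda_D-2\Lambda_\mu .
$$

Then use the variables

$$
e'_\mu{}^a=\alpha^{-1}e_\mu{}^a,\qquad \psi'_\mu=\alpha^{-1/2}\psi_\mu+e'_\mu{}^a\Gamma_a\varphi,\qquad \Phi'=\alpha^w\Phi,
$$

where $\Phi$ is an auxiliary field of weight $w$. These obey $\delta_De'=-\Lambda_De'$ and $\delta_S\psi'_\mu=\Gamma_\mu\eta_S$. This invertible change of variables affects neither closure nor the counting.

**Five dimensions.** Fix the three extra symmetries of [4] in the way just described. No covariant Weyl multiplet field of weight $\frac12$ remains. The algebra of [4] then has the form (3.5), (3.7), and its vector multiplet has the form (3.6). Sections 4.2–4.4 use only these equations and five vector multiplets with independent scalars. So the rules of [4] are ours up to field redefinitions. Their $T^{ij}_{ab}$ and $E^{ij}$ correspond to $T_{abi}$ and $Y_{ijk}$, and $C$ is their graviphoton. As a check, $\nu_0=-4$ and $\nu_1=-2$ reproduce two features of the gravitino rule in eq. (2.16) of [3]: the relative size of the two graviphoton terms, and the absence of a term $T_{ab}\gamma^b$.

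**Nine dimensions.** The independent fields are $e_\mu{}^a$, $\psi_\mu$, a five-form and one auxiliary tensor $T_{ab}$. With $\Gamma_*$ the internal gamma matrix, the first three rules of (4.5) are completed by

$$
\delta T_{ab}=\tfrac14\epsilon\Gamma_*\big(\psi_{ab}-\Gamma_{[a}\chi_{b]}-\tfrac14\Gamma_{ab}\zeta\big).
$$

**Ten dimensions.** For $n\geq1$ the relations (4.2) only define traces. For $n=0$ their left sides are absent, and they become the constraints (2.2).

## 5 The Yang–Mills multiplet in five to nine dimensions

Let $A_\mu$, $X_i$ and $\lambda$ take values in any Lie algebra. In an arbitrary Weyl multiplet background, define

$$
\begin{aligned}
\delta A_\mu&=\epsilon\Gamma_\mu\lambda-(\epsilon\Gamma^i\psi_\mu)X_i,\\
\delta X_i&=\epsilon\Gamma_i\lambda,\\
\delta\lambda&=-\tfrac14F_{MN}\Gamma^{MN}\epsilon-X^i\beta_i\epsilon,
\end{aligned}\tag{5.1}
$$

where

$$
F_{\mu\nu}=2\partial_{[\mu}A_{\nu]}+[A_\mu,A_\nu]-2\psi_{[\mu}\Gamma_{\nu]}\lambda+(\psi_\mu\Gamma^i\psi_\nu)X_i .
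$$

Closure on $A_\mu$ is the first identity of (3.12), and closure on $X_i$ is the first identity of (3.11). Both hold because $s\Gamma_{(M}\beta_{N)}s=0$ and $\rho_{ij}=-s\Gamma_i\beta_js$. The algebra acquires a gauge transformation with parameter $\frac12(\epsilon\Gamma^i\epsilon)X_i$.

By (4.10) and (4.11), the algebra closes on $\lambda$ up to $\Pi(\mathcal E)$. Thus (4.12) is now the gaugino field equation. Modulo $\mathcal E$, its variation is $-\frac12\Gamma^P\epsilon\,\mathcal E_P$, with

$$
\begin{aligned}
\mathcal E_a&=\mathcal D^MF_{Ma}-4B_{aMN}F^{MN}+8X^i\mathcal D^bT_{bai}+(\chi_a-\tfrac12\Gamma_a\zeta)\lambda+[\lambda,\Gamma_a\lambda],\\
\mathcal E_j&=\mathcal D^MF_{Mj}-4B_{jMN}F^{MN}-2D_{ij}X^i+(2\chi_j-\tfrac12\Gamma_j\zeta)\lambda+[\lambda,\Gamma_j\lambda].
\end{aligned}\tag{5.2}
$$

Here $[\lambda,\Gamma_P\lambda]=(\lambda^A\Gamma_P\lambda^B)[\mathsf t_A,\mathsf t_B]$, where $\mathsf t_A$ are the generators.

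To verify that the variation has no other components, sort it by powers of the undifferentiated $\lambda$.

- The terms without $\lambda$ have the stated form by (4.14) and (4.5).
- The terms linear in $\lambda$ are those of the abelian theory. For the Kaluza–Klein multiplets $Q\mathcal E=0$, and section 4.5 allows arbitrary $\lambda^m(0)$ in any background. So their three-form and five-form parts vanish identically, and (4.18) gives their one-form part.
- The quadratic term is the flat space one, and (B.1) brings it to the stated form.

A bosonic background preserves rigid supersymmetry when $\delta\psi_\mu=0=\delta\chi_i$. As a check, let $d\le7$, $V=0$, and let a constant $Y_{123}=y$ be the only component of $B$. Then $\nabla_\mu$ is flat on $AdS_d$ with radius $L=(d-4)/(4|y|)$. The condition $\delta\chi_i=0$ gives a diagonal scalar mass matrix with entries

$$
2D_{ii}=-\frac{2(d-3)}{L^2}\quad(i\le3),\qquad 2D_{ii}=-\frac{d-2}{L^2}\quad(i>3).
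$$

These satisfy the trace relation (4.2), and they are the masses found by Blau [14] by a direct rigid construction.

## 6 Conclusion and Future Directions

The five dimensional Weyl multiplet of [4] is the first member of a family of unconstrained off-shell multiplets that extends to nine dimensions. A torus reduction of the ten dimensional theory consists of one of these multiplets together with $10-d$ on-shell vector multiplets. The ten dimensional constraints and the Bianchi identity of the six-form restrict only the vector multiplets. Discarding those leaves a multiplet with no constraint.

We have not constructed invariant actions, and the Yang–Mills multiplet closes only on-shell, as the vector multiplet of [4] does. Natural next steps are the locally supersymmetric Yang–Mills action and the curvature squared invariants. The rules (4.5) also make the method of [15] available for maximal Yang–Mills theory in six to nine dimensions, so its supersymmetric backgrounds can now be studied systematically.

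## A Conventions and notations

The metric is mostly positive. We use sixteen-component Majorana–Weyl spinors of ten dimensions throughout, and $\Gamma_M$ denotes either of the real symmetric chiral blocks. The spinors $s,\epsilon,\psi,\lambda,\zeta$ have positive chirality, and $\chi_M,\eta,\varphi$ have negative chirality. Transposition reverses the order of a product of gamma matrices.

For a $p$-form $Z$ we write $\mathbf Z=\frac1{p!}Z_{M_1\dots M_p}\Gamma^{M_1\dots M_p}$. Then $\Gamma^M\mathbf Z\Gamma_M=(-1)^p(10-2p)\mathbf Z$. An orthogonal generator $h$ acts on vectors as $h_{MN}$ and on spinors as $\frac14h_{MN}\Gamma^{MN}$. The volume form is $\mathrm{vol}=E^0\cdots E^{d-1}$, and $\iota_a=\partial/\partial E^a$.

Signs follow the total degree, which is form degree plus Grassmann parity. Thus $E^a$ is odd and $s$ is a commuting spinor. On a covariant field, $\mathcal Df=E^a\mathcal D_af+Qf$, where $Q$ is odd and linear in $s$. We write $Q_t$ and $\theta_a(t)$ when $s$ is replaced by $t$, and $\rho(s,t)$ for the polarization of $\rho$.

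On spacetime, $E^a=dx^\mu e_\mu{}^a$ and $s=dx^\mu\psi_\mu$, and $\mathcal D_a$ is the supercovariant derivative. The parameter $\epsilon$ commutes, so $\delta$ is odd. Let $\iota_\epsilon$ be the even derivation that sends $s$ to $\epsilon$ and $E^a$ to zero. Then $\delta=\iota_\epsilon\mathcal D-\mathcal D\iota_\epsilon$ on covariant forms, and $\delta$ of a gauge potential is $\iota_\epsilon$ of its curvature.

## B Gamma matrices properties

The basic Fierz identity is $\mathbf Ks=0$, which implies $K^2=0$. Its polarization is

$$
\Gamma^Ms\,(s\Gamma_Mt)=-\tfrac12\mathbf Kt .\tag{B.1}
$$

It implies

$$
\Gamma^{MN}s\,(s\Gamma_Mt_N)=K^Mt_M+2\Pi(\Gamma^Mt_M),\qquad \Gamma^{MN}s\,(s\Gamma_{MN}\chi)=16\Pi(\chi)+2s(s\chi).\tag{B.2}
$$

The second identity is the first with $t_N=\Gamma_N\chi$. Directly from the definition of $\Pi$,

$$
\mathbf K\Pi(\chi)=0,\qquad s\Gamma_M\Pi(\chi)=0,\qquad \partial\Pi^\alpha(\chi)/\partial s^\alpha=\tfrac72s\chi .\tag{B.3}
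$$

**Lemma 1.** *If $s\Gamma_{(M}\beta_{N)}s=0$ for all $s$, then $\beta_M=\Gamma_M\mathbf U+B_{MNP}\Gamma^{NP}$ for three-forms $U$ and $B$. If a three-form $Z$ obeys $\mathbf K\mathbf Zs=0$ for all $s$, then $Z=0$.*

*Proof.* Expand $v^M\beta_M=b_0+\mathbf b_2+\mathbf b_4$ in forms. The hypothesis says that $vb_0+\iota_vb_2=0$ and that one duality half of $v\wedge b_4$ vanishes. The first condition gives $b_0=0=\iota_vb_2$, so $b_2$ is the contraction of $v$ with a three-form.

A five-form of definite duality that is divisible by a non-null $v$ vanishes, so $v\wedge b_4=0$. Polarizing in $v$ and contracting gives $b_{4,N}=\frac17e_N\wedge\iota^Mb_{4,M}$. This proves the first claim.

For the second, apply $\Gamma_M^{\alpha\beta}\partial_\alpha\partial_\beta$ to obtain $5\Gamma_M\mathbf Z+2\mathbf Z\Gamma_M=0$. Multiplying on the left by $\Gamma^M$ gives $42\,\mathbf Z=0$. ∎

**Lemma 2.** *If $\mathcal N^\delta=\mathcal N^\delta_{\alpha\beta}s^\alpha s^\beta$ obeys $s\Gamma_M\mathcal N=0$, then $\mathcal N=\Pi(\chi)$ for some $\chi$.*

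*Proof.* By (B.3) we can subtract some $\Pi(\chi)$ so that the matrices $(\mathcal N_\alpha)^\delta{}_\beta$ are traceless. The hypothesis is $\Gamma^M_{\delta(\gamma}\mathcal N^\delta_{\alpha\beta)}=0$. Contracting with $\Gamma^{P\beta\gamma}$ gives

$$
2\,\mathrm{tr}(\Gamma^P\Gamma^M\mathcal N_\alpha)+(\Gamma^M\mathcal N^P)_\alpha=0,\qquad \mathcal N^{P\delta}=\Gamma^{P\beta\gamma}\mathcal N^\delta_{\beta\gamma}.
$$

The case $P=M$ gives $\mathcal N^P=0$. The case $P\ne M$ then shows that each $\mathcal N_\alpha$ is a four-form. Contracting the hypothesis with $\Gamma_M^{\epsilon\gamma}$ now gives $(10+2+2)\mathcal N=0$. ∎

**Lemma 3.** *Given $\chi_M$, equation (4.10) has exactly one solution with $W$ a three-form linear in $s$ and $\xi$ quadratic in $s$. It is (4.13).*

*Proof.* Let $w_{MNP}=3s\Gamma_{[MN}\chi_{P]}$ and $z_{MNP}=s\Gamma_{MNP}\tau$. By (B.2),

$$
\begin{aligned}
w_{MNP}\Gamma^{NP}s&=8\Pi(\chi_M)+4\Pi(\Gamma_M\tau)+2\Gamma_MP,\\
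z_{MNP}\Gamma^{NP}s&=16\Pi(\Gamma_M\tau)-\Gamma_M\mathbf K\tau .
\end{aligned}
$$

So $W=-\frac18w+\frac1{32}z$ is a solution.

For uniqueness, complexify. The solutions $W$ of the homogeneous equation form a $\mathrm{Spin}(10)$ submodule of

$$
\mathbf{16}\otimes\mathbf{120}=\mathbf{16}\oplus\mathbf{144}\oplus\mathbf{560}\oplus\mathbf{1200},
$$

where we do not distinguish conjugates. The summands are inequivalent, so it suffices to exclude each one.

Suppose $\Pi(\chi_M)=\Gamma_M\xi'$. Then $\mathbf K\Gamma_M\xi'=0$ by (B.3). Contracting with $\Gamma^M$ gives $\mathbf K\xi'=0$, hence $K_M\xi'=0$, hence $\xi'=0$ and $\chi_M=0$. So the forms $-\frac18w+\frac1{32}z$ fill out $\mathbf{16}\oplus\mathbf{144}$, and no nonzero one solves the homogeneous equation.

The highest weight vectors of $\mathbf{560}$ and $\mathbf{1200}$ have the form $W=e_1\wedge e_2\wedge\ell(s)$. Here $\ell_M=s\Gamma_M\psi_0$ in the first case and $\ell=(s\chi_0)e_3$ in the second, with $e_1,e_2,e_3$ fixed orthogonal null vectors and $\psi_0,\chi_0$ highest weight spinors. The vectors $v$ with $\iota_vW=0$ span at least seven dimensions, so one of them is non-null. The homogeneous equation then forces $\xi=0$. Choosing $v$ with $\iota_vW=e_1\wedge e_2$ gives $\mathbf e_1\mathbf e_2s=0$ for generic $s$, which is false. ∎
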